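# Honest and adaptive confidence sets in every symmetric norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest diameter that a confidence set for a Gaussian mean vector can have on a class $\Theta_0$ while it is honest on a larger class $\Theta$, up to constants that depend only on the level. The loss is any symmetric norm, and the classes are any sets that are stable under permuting the coordinates and reducing their absolute values. The answer is a deterministic modulus that compares even power sums. One explicit confidence set attains it for all norms and all pairs of classes at once. In Gaussian white noise we deduce the optimal $L_p$-diameter, $1\le p\le\infty$, over the whole Besov scale up to logarithms. For Hölder balls and finite $p$ we obtain it up to constants, outside one boundary case. The familiar rule that this diameter is the larger of an estimation rate and a detection rate holds throughout the Besov scale if and only if the smoothness of the small class is at least the dimension.

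## 1 Introduction

How small can a confidence set be at simple parameters, if it must cover every parameter of a large model? This question has been answered one loss and one scale of classes at a time: in $L_2$ by Cai and Low (2006), Robins and van der Vaart (2006) and Bull and Nickl (2013), in $L_\infty$ by Hoffmann and Nickl (2011), and in $L_p$ over $L_p$-Sobolev-type balls by Carpentier (2013). Each case has its own procedure. In each, the obstacles are estimation in the small class and detection of a signal from the large one.

This paper answers the question for all symmetric norms and all solid symmetric classes. The optimal diameter is the largest norm of a vector of the large class that is below the noise level and has nearly the same even power sums as such a vector of the small class. A single confidence set is optimal for all these problems, so adapting to many losses and classes together costs no more than adapting to each. Estimation and detection are two extreme cases of the formula. The intermediate cases can dominate both, already for Hölder balls in $L_6$.

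Section 2 fixes the notation. Section 3 states the results and compares them with earlier work. Sections 4 to 8 contain the proofs, and the Supplementary material lists the elementary and classical facts that they use.

## 2 Setting

### 2.1 Symmetric norms and classes

For a finite vector $x$, let $x_1^*\ge x_2^*\ge\cdots$ be its ordered absolute values, padded with zeros. Write $x\preceq y$ if $x_i^*\le y_i^*$ for all $i$. A norm on $\mathbb R^N$ is *symmetric* if it is invariant under permutations and sign changes. Equivalently, $x\preceq y$ implies $\|x\|\le\|y\|$.

A *class* is a non-empty Borel set $\Theta\subset\mathbb R^N$ such that $x\preceq y\in\Theta$ implies $x\in\Theta$. Convexity is not required. Examples are $\mathbb R^N$, the sparse vectors, strong and weak $\ell_q$ balls with $0<q\le\infty$, the ball of any symmetric norm, and the local class $\{x:x\preceq\theta\}$ of a given $\theta$.

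We set
$$\lambda_i=\sqrt{\log(eN/i)}\quad(1\le i\le N),\qquad \Lambda=\{x\in\mathbb R^N:x\preceq\lambda\},$$
$$S_k(x)=\sum_ix_i^{2k},\qquad \tau_k=\sqrt N\,k^k,\qquad k_N=\lceil e\log(eN)\rceil .$$
The vector $\lambda$ is the profile of standard Gaussian noise. For $x$ of length at most $mN$, its *thinning* is
$$T_mx=(x^*_1,x^*_{m+1},x^*_{2m+1},\dots)\in\mathbb R^N.$$
Finally, $\mathbf 1_m\in\mathbb R^N$ consists of $m$ ones followed by zeros.

### 2.2 Wavelet basis and Besov spaces

Let $(\psi_{j,i})$, $j\ge0$, $i\le N_j\asymp2^j$, be a Cohen–Daubechies–Vial basis on $[0,1]$, with the scaling functions at level $0$. Let $f_j\in\mathbb R^{N_j}$ be the coefficients of $f$ at level $j$. We use only the standard inequalities (Giné and Nickl, 2016, Chapter 4)
$$\sup_jN_j^{1/2-1/p}\|f_j\|_p\lesssim\|f\|_p\lesssim\sum_jN_j^{1/2-1/p}\|f_j\|_p,\qquad1\le p\le\infty.\tag{2.1}$$

We call $\Sigma\subset L_p$ a *wavelet class* if each $\Sigma^j=\{f_j:f\in\Sigma\}$ is a class and $\sum_ix_i\psi_{j,i}\in\Sigma$ for all $x\in\Sigma^j$. The main examples are the Besov balls
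$$\Sigma(s,a)=\Big\{f:\sup_jN_j^{s+1/2-1/a}\|f_j\|_a\le1\Big\},\qquad1\le a\le\infty .$$
For $a=\infty$ these are the Hölder–Zygmund balls. Changing the radius amounts to rescaling the noise. On $[0,1]^d$ one has $N_j\asymp2^{jd}$, and all statements and proofs hold with the smoothness indices divided by $d$.

### 2.3 Observation scheme

In the sequence model we observe $Y=\theta+Z$ with $Z\sim\mathcal N(0,I_N)$. In the white noise model $dY=f\,dx+n^{-1/2}dB$, $n\ge3$, each level gives an independent sequence model with mean $\sqrt nf_j$. Confidence sets may be randomised, and $|C|$ denotes the diameter of $C$ in the norm under study.

**Definition 2.1.** For $\Theta_0\subset\Theta$, the *optimal diameter* $D_\alpha(\Theta_0,\Theta)$ is the infimum of the $\Delta$ for which some confidence set $C$ satisfies
$$\inf_{\theta\in\Theta}\Pr\nolimits_\theta(\theta\in C)\ge1-\alpha,\qquad\sup_{\theta\in\Theta_0}\Pr\nolimits_\theta(|C|>\Delta)\le\alpha.\tag{2.2}$$
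For function classes we use the same definition with the $L_p$ norm.

A set satisfying (2.2) is *honest and adaptive* if $\Delta$ is of the order of the minimax estimation rate on $\Theta_0$.

## 3 Main Results

### 3.1 Adaptive estimation

The centre of our confidence set satisfies an oracle inequality in all symmetric norms at once.

**Proposition 1.** *Let $0<\alpha<1$. There is an estimator $\hat\theta$ such that for every $\theta\in\mathbb R^N$, with probability at least $1-\alpha$, every symmetric norm satisfies*
$$\|\hat\theta-\theta\|\le72\sqrt{\log(e/\alpha)}\;\|\theta^*\wedge\lambda\|.$$

Here $\wedge$ is the coordinatewise minimum. On a class $\Theta$ the error is therefore at most of order
$$R(\Theta)=\sup\{\|v\|:v\in\Theta\cap\Lambda\}.$$
Theorem 3.2 with $\Theta_0=\Theta$ shows that this is the minimax rate. The estimator uses sorted thresholds, as do false discovery rate thresholding (Abramovich et al., 2006) and SLOPE (Su and Candès, 2016). Estimation over symmetric norm balls in Euclidean loss is studied by Neykov (2026).

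### 3.2 Previous results on honest and adaptive confidence sets

For Euclidean loss, Li (1989) and Baraud (2004) showed that honesty over $\mathbb R^N$ forces a diameter of order at least $N^{1/4}$. Optimal balls are obtained by estimating the loss of an estimator (Juditsky and Lambert-Lacroix, 2003; Cai and Low, 2006; Robins and van der Vaart, 2006). Sparse regression is treated by Nickl and van de Geer (2013), and for $\ell_q$ losses with $q\le2$ by Cai and Guo (2018). Our starting point is the following result.

**Theorem 3.1 (Carpentier, 2013).** *Let $2\le p<\infty$ and $1/2\le t<s$. Honest and adaptive $L_p$ confidence sets for $\Sigma(s,p)\subset\Sigma(t,p)$ exist at all levels if and only if $s(1-1/p)\le t$.*

The condition says that the detection rate $n^{-t/(2t+1-1/p)}$ does not exceed the estimation rate $n^{-s/(2s+1)}$. The classes are tied to the loss, and the case of rougher functions is posed there as an open question.

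In general the problem reduces to estimation together with a test of a composite null hypothesis (Robins and van der Vaart, 2006; Giné and Nickl, 2016, Chapter 8). The difficulty is to solve that testing problem. For an $\ell_p$ ball and separation in the same norm it is studied by Ingster (2000) and Kania et al. (2025). The latter exhibit, for $\ell_1$, a regime between detection and estimation of the norm. These works match the moments of two priors, a method developed by Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). We use it too.

Formulas valid for general classes are known for scalar parameters. Examples are the modulus of Cai and Low (2004) for confidence intervals and that of Polyanskiy and Wu (2019) for separable functionals. We know of no earlier counterpart for the whole vector in a general symmetric norm.

### 3.3 Honest and adaptive confidence sets

#### 3.3.1 The optimal diameter

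Let $\Theta_0\subset\Theta$ be classes. Call a pair $(u,v)$ *admissible* if
$$u\in\Theta_0\cap\Lambda,\qquad v\in\Theta\cap\Lambda,\qquad|S_k(u)-S_k(v)|\le\tau_k\quad\text{for all }k\ge1.\tag{3.1}$$
Define
$$\omega(\Theta_0,\Theta)=\sup\{\|v\|:(u,v)\text{ admissible}\}.$$

**Theorem 3.2.** *Let $N\ge1$ and $0<\alpha<1$.*

- *There is a confidence set $C$, whose construction depends only on $N$ and $\alpha$, with $\Pr_\theta(\theta\in C)\ge1-\alpha$ for all $\theta\in\mathbb R^N$. For every realisation of $C$, every symmetric norm and all classes $\Theta_0\subset\Theta$,*
$$C\cap\Theta_0\ne\emptyset\quad\Longrightarrow\quad|C\cap\Theta|\le2000\sqrt{\log(e/\alpha)}\;\omega(\Theta_0,\Theta).$$
- *If $\alpha<1/3$, there is $c_\alpha>0$, depending only on $\alpha$, such that for every symmetric norm and all classes $\Theta_0\subset\Theta$,*
$$D_\alpha(\Theta_0,\Theta)\ge c_\alpha\,\omega(\Theta_0,\Theta).$$

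The two parts are proved in Sections 4 and 5. Together they give $D_\alpha\asymp\omega$. Thus **honest and adaptive confidence sets exist if and only if $\omega(\Theta_0,\Theta)\lesssim R(\Theta_0)$**, and $C\cap\Theta$ has optimal diameter whether or not they exist.

The choice $u=v$ in (3.1) gives the estimation rate $R(\Theta_0)$. The choice $u=0$ gives the detection rate, by the next statement with $\Theta_0=\{0\}$. Let $\rho_\alpha$ be the infimum of the $\rho$ for which
$$H_0:\theta\in\Theta_0\qquad\text{vs.}\qquad H_1:\theta\in\Theta,\ \inf_{\theta_0\in\Theta_0}\|\theta-\theta_0\|>\rho$$
can be tested with both error probabilities at most $\alpha$.

**Corollary 3.3.** *For $\alpha<1/3$ we have $\rho_\alpha+R(\Theta_0)\asymp\omega(\Theta_0,\Theta)$, with constants that depend only on $\alpha$.*

When adaptation fails, $\omega$ is therefore also the minimax separation between the two classes.

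For convex models the matching conditions can be replaced by inequalities. Define $\bar\omega$ like $\omega$, with the last condition in (3.1) weakened to
$$S_k(v)\le S_k(u)+\tau_k\quad\text{for all }k\ge1.\tag{3.2}$$

**Theorem 3.4.** *If $\Theta$ is convex, then $\omega\le\bar\omega\le64\log(eN)\,\omega$. The order of the logarithmic factor cannot be improved.*

The proof is in Section 6. Up to this factor, all that the data can certify about the size of the error follows from upper bounds on its $\ell_2,\ell_4,\ell_6,\dots$ norms.

#### 3.3.2 Consequences in $L_p$

Fix $\alpha<1/3$ and positive $\alpha_j$ with $\sum_j\alpha_j\le\alpha$. Let $C^{(j)}$ be the set of Theorem 3.2 computed from level $j$ with error probability $\alpha_j$. Then
$$C_n=\{f:\sqrt nf_j\in C^{(j)}\text{ for all }j\}$$
covers every $f$ with probability at least $1-\alpha$. For wavelet classes $\Sigma_0\subset\Sigma$ put
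$$\omega_j=n^{-1/2}N_j^{1/2-1/p}\,\omega(\sqrt n\,\Sigma_0^j,\sqrt n\,\Sigma^j),$$
where the modulus is taken in $\ell_p$.

**Proposition 2.** *We have $D_\alpha(\Sigma_0,\Sigma)\gtrsim\sup_j\omega_j$. Whenever $C_n$ meets $\Sigma_0$, we have $|C_n\cap\Sigma|\lesssim\sum_j\omega_j\sqrt{\log(e/\alpha_j)}$.*

*Proof.* Combine Theorem 3.2 with (2.1). For the lower bound, restrict to functions supported on level $j$. The other levels of the data are then an independent randomisation. ∎

Write $h_r(\nu)=\nu(r+\frac12)-\frac12$. On the domain $0\le y\le\nu$, $z\ge0$, let
$$G(\nu,y,z)=\frac{1-\nu}2+z+\frac yp .$$
Let $\gamma$ be the minimum of $G$ subject to
$$z+\frac yb\ge h_t(\nu),\qquad y+2kz\ge\min\Big\{\frac\nu2,\ (2k\wedge a)\,h_s(\nu)\Big\}\quad\text{for all }k\ge1.\tag{3.3}$$
The variables describe a level with $n^\nu$ coefficients, of which a fraction $n^{-y}$ have signal-to-noise ratio $n^{-z}$.

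The classical exponents have the same form. The estimation exponent $\gamma_{\rm est}$ of $\Sigma(s,a)$ is the minimum of $G$ subject to $z+y/a\ge h_s(\nu)$. The detection exponent $\gamma_{\rm det}$ of $\Sigma(t,b)$ (Ingster and Suslina, 2003) is its minimum subject to $z+y/b\ge h_t(\nu)$ and $y+2z\ge\nu/2$. They correspond to $\Sigma=\Sigma_0$ and to $\Sigma_0=\{0\}$.

In the next two theorems, constants may depend on everything except $n$.

**Theorem 3.5.** *Let $1\le p,a,b\le\infty$, $t>(1/b-1/p)_+$ and $s\ge t+(1/a-1/b)_+$, so that $\Sigma(s,a)\subset\Sigma(t,b)\subset L_p$.*

- *We have*
$$n^{-\gamma}(\log n)^{-1}\lesssim D_\alpha\big(\Sigma(s,a),\Sigma(t,b)\big)\lesssim n^{-\gamma}(\log n)^3 .$$
*The upper bound is attained by $C_n\cap\Sigma(t,b)$, with the same $C_n$ for all $p,a,b,s,t$.*
- *If $s\ge1$, then $\gamma=\min(\gamma_{\rm est},\gamma_{\rm det})$.*

For Hölder balls the exponent is explicit and the logarithms disappear. Put
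$$\gamma_k=\frac{(k+1)\,\big(t+2k(s-t)/p\big)}{k(2s+1)+2t+1/2}\quad(k=0,1,\dots),\qquad\gamma_*=\frac{t+1/(2p)}{2t+1}.$$

**Theorem 3.6.** *Let $a=b=\infty$, $1\le p<\infty$ and $0<t<s$. Let $K$ be the largest integer with $2K<p$ and $4K(s-t)<1$. Then*
$$\gamma=\min\Big\{\frac s{2s+1},\ \gamma_*,\ \gamma_0,\gamma_1,\dots,\gamma_K\Big\}.\tag{3.4}$$
*Unless $2t(p-2K-2)=2K+1$, we have $D_\alpha(\Sigma(s,\infty),\Sigma(t,\infty))\asymp n^{-\gamma}$.*

These theorems are proved in Sections 7 and 8.

### 3.4 Discussion

**Obstacles other than estimation and detection.** For Hölder balls, $\gamma_{\rm est}=s/(2s+1)$ and $\gamma_{\rm det}=\min(\gamma_0,\gamma_*)$. The exponent $\gamma_k$, $k\ge1$, comes from rough signals that imitate the first $k$ even moments of a smooth one.

For any $s<1$, choose $\delta$ with $s/4<\delta<\min(1/4,s/2)$, and set $t=s-\delta$ and $p=(2s+1)/(2\delta)$. Then $K\ge1$ and $\gamma_0\ge\gamma_*=\gamma_{\rm est}$. The difference $\gamma_1-\gamma_{\rm est}$ has the sign of $(4\delta-1)(4\delta-s)$, which is negative. So the threshold $s=1$ in Theorem 3.5 is sharp. In dimension $d$ it is $s=d$.

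For example, take smoothnesses $2$ and $1$ in dimension $10$, with $L_6$ loss. Estimation and detection both have exponent $1/7$, but the optimal diameter is of order $n^{-8/63}$.

**Optimality at each parameter.** Taking $\Theta_0=\{x:x\preceq\theta\}$ gives a bound on the diameter at each $\theta\in\Theta$. No honest set improves on it by more than a constant uniformly over the permutations and shrinkages of $\theta$.

**Randomisation.** Our set uses auxiliary noise, which a majority vote removes (compare Gasparin and Ramdas, 2024). The set $\{\theta:\Pr(\theta\in C\mid Y)>1/2\}$ has coverage at least $1-2\alpha$ by Markov's inequality. Any two of its points lie in a common realisation of $C$, so the diameter bound holds with twice the constant.

**Scope.** We assume Gaussian noise of known variance, and the numerical constants are not optimised. On the general Besov scale we determine the exponent but not the power of the logarithm.

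## 4 Proof of Theorem 3.2 (upper bound)

We use an estimator that is, after thinning, smaller than *every* vector compatible with the data. Subtracting it from a candidate therefore keeps the candidate essentially inside every class that contains it. We then estimate all even power sums of the residual.

### 4.1 Definition of the confidence set

Draw $W\sim\mathcal N(0,I_N)$ independently of $Y$. Then
$$X=Y+W=\theta+\sqrt2\,\xi,\qquad X'=Y-W=\theta+\sqrt2\,\xi',$$
with $\xi,\xi'$ independent standard Gaussian vectors. Let $A=4\sqrt{\log(e/\alpha)}$. Take a permutation $\pi$ with $|X_{\pi(i)}|=X_i^*$, and set
$$\hat\theta_{\pi(i)}=\operatorname{sign}(X_{\pi(i)})\max_{i\le m\le N}(X^*_m-2A\lambda_m)_+ .$$
With $H_l$ the monic Hermite polynomials, let
$$\hat S_k=\sum_i2^kH_{2k}\big((X'_i-\hat\theta_i)/\sqrt2\big).$$
These are the usual unbiased estimators of even powers, also used by Carpentier (2013). The confidence set is
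$$C=\Big\{\vartheta:\ X-\vartheta\in A\Lambda,\quad|S_k(\vartheta-\hat\theta)-\hat S_k|\le(28A)^{2k}\tau_k\ \text{ for }1\le k\le k_N\Big\}.$$

### 4.2 Two deterministic lemmas

**Lemma 4.1.** *If $X-\vartheta\in A\Lambda$, then $r=\vartheta-\hat\theta$ satisfies $r\in6A\Lambda$ and $T_3r\preceq2\vartheta$.*

*Proof.* By construction $|X_{\pi(i)}-\hat\theta_{\pi(i)}|\le2A\lambda_i$. Hence $X-\hat\theta\in2A\Lambda$, and $r\in6A\Lambda$ by (9.1).

Again by (9.1), $X_m^*\le\vartheta^*_{\lceil m/2\rceil}+2A\lambda_m$ for all $m$. This gives $\hat\theta^*_{2i-1}\le\vartheta_i^*$, and so $r^*_{3i-2}\le\vartheta^*_i+\hat\theta^*_{2i-1}\le2\vartheta_i^*$. ∎

**Lemma 4.2.** *Let $M>0$, and let $x,y$ have length at most $mN$. Suppose that $T_mx/M\in\Theta_0\cap\Lambda$, that $T_my/M\in\Theta\cap\Lambda$, and that $|S_k(x)-S_k(y)|\le M^{2k}\tau_k$ for $1\le k\le k_N$. Then $\|T_my\|\le2M\omega$.*

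*Proof.* For $k\le k_N$, (9.3) and (9.2) give
$$|S_k(T_mx)-S_k(T_my)|\le M^{2k}\tau_k+(M\lambda_1)^{2k}\le(2M)^{2k}\tau_k .$$
For $k>k_N$, any two points of $\Lambda$ satisfy the matching condition in (3.1), by (9.2). So $(T_mx,T_my)/(2M)$ is admissible. ∎

### 4.3 Coverage

Since $\mathbb Ee^{\xi_1^2/4}=\sqrt2$, we have $\sum_ie^{\xi_i^2/4}\le2\sqrt2N/\alpha$ with probability at least $1-\alpha/2$. On this event, for all $i$,
$$(\xi_i^*)^2\le4\log\frac{2\sqrt2N}{i\alpha}\le8\log(e/\alpha)\,\lambda_i^2 ,$$
that is, $X-\theta\in A\Lambda$. With $r=\theta-\hat\theta$, Lemma 4.1 and (9.3) give $\|r\|\le3\|T_3r\|\le18A\|\theta^*\wedge\lambda\|$. This proves Proposition 1.

Now condition on such an $X$. By (9.4),
$$\hat S_k-S_k(r)=\sum_{l=1}^{2k}\binom{2k}l2^{l/2}\sum_ir_i^{2k-l}H_l(\xi'_i).$$
As $r\in6A\Lambda$, (9.2) shows that the inner sum has second moment
$$l!\sum_ir_i^{2(2k-l)}\le4N(2k)^{2k}(6A)^{2(2k-l)}.$$
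Apply hypercontractivity with $q=A^2/2=8\log(e/\alpha)$ to each inner sum. The binomial formula yields
$$\big(\mathbb E[\,|\hat S_k-S_k(r)|^q\mid X]\big)^{1/q}\le2\sqrt N(2k)^k\big(6A+\sqrt{2q}\big)^{2k}\le(14A)^{2k}\tau_k .$$
By Markov's inequality, the $k$-th constraint of $C$ fails at $\theta$ with conditional probability at most $4^{-kq}$. These probabilities sum to at most $\alpha/2$. Hence $\Pr_\theta(\theta\in C)\ge1-\alpha$.

### 4.4 Diameter

Let $\vartheta_0\in C\cap\Theta_0$ and $\vartheta\in C\cap\Theta$. Put $x=\vartheta_0-\hat\theta$ and $y=\vartheta-\hat\theta$. For $k\le k_N$,
$$|S_k(x)-S_k(y)|\le2(28A)^{2k}\tau_k\le(40A)^{2k}\tau_k.$$
By Lemma 4.1, Lemma 4.2 applies with $m=3$ and $M=40A$. Thus $\|\vartheta-\hat\theta\|\le3\|T_3y\|\le240A\omega$. It follows that $|C\cap\Theta|\le480A\omega$, which concludes the proof. ∎

## 5 Proof of Theorem 3.2 (lower bound)

Let $C$ satisfy (2.2), and let $(u,v)$ be admissible. We may assume $u=u^*$ and $v=v^*$. Set
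$$\varepsilon=(1-3\alpha)/20,\qquad m=\lceil24\varepsilon^{-1}\log(2/\varepsilon)\rceil.$$
We show that $\|v\|\le3m\Delta/\varepsilon$.

*Step 1: The largest coordinate.* Let $x=\varepsilon v_1$. Draw $\theta=xe_I$, where $e_I$ is a uniformly chosen basis vector. The $\chi^2$-divergence of the law of $Y$ from $\Pr_0$ is
$$\frac{e^{x^2}-1}N\le\frac{(eN)^{\varepsilon^2}-1}N\le e\varepsilon^2,$$
so the total variation distance is at most $\varepsilon$. Since $0\in\Theta_0$ and $\theta\in\Theta$, the event $\{0\in C,\ |C|\le\Delta,\ \theta\in C\}$ has probability at least $1-3\alpha-\varepsilon>0$. Hence
$$v_1\|e_1\|\le\Delta/\varepsilon.\tag{5.1}$$

*Step 2: Definition of two priors.* Let $V$ have i.i.d. coordinates with law
$$(1-\varepsilon)\delta_0+\frac\varepsilon{2N}\sum_i(\delta_{\varepsilon v_i}+\delta_{-\varepsilon v_i}),$$
and define $U$ from $u$ in the same way. If $V\not\preceq v$, then for some $i\ge2$ at least $i$ coordinates exceed $v_i$ in absolute value. Each coordinate does so with probability at most $\varepsilon i/N$. Therefore
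$$\Pr(V\notin\Theta)\le\sum_{i\ge2}\binom Ni\Big(\frac{\varepsilon i}N\Big)^i\le\sum_{i\ge2}(e\varepsilon)^i\le\varepsilon .$$
Likewise $\Pr(U\notin\Theta_0)\le\varepsilon$.

*Step 3: The priors cannot be distinguished.* Let $g_U,g_V$ be the densities of $U_1+Z_1$ and $V_1+Z_1$, and let $\varphi$ be that of $Z_1$. We have $g_U\ge\varphi/2$. Odd moments vanish, and $\mathbb EV_1^{2k}=\varepsilon^{2k+1}S_k(v)/N$. By (9.5), (3.1) and $k^{2k}\le2^k(2k)!$,
$$\int\frac{(g_V-g_U)^2}{g_U}\le\frac{2\varepsilon^2}N\sum_{k\ge1}\frac{\varepsilon^{4k}k^{2k}}{(2k)!}\le\frac{\varepsilon^2}N .$$
This also bounds the Kullback–Leibler divergence. By Pinsker's inequality, the laws of $U+Z$ and $V+Z$ are within $\varepsilon$ in total variation.

From now on let $Y=V+Z$. Then
$$\Pr(|C|>\Delta)\le\alpha+2\varepsilon,\qquad\Pr(V\notin C)\le\alpha+\varepsilon .$$
Given $Y$, draw $V'$ from the posterior law of $V$, independently of everything else. The triples $(V,Y,C)$ and $(V',Y,C)$ have the same law, so
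$$\Pr(\|V-V'\|\le\Delta)\ge1-3\alpha-4\varepsilon>\varepsilon.\tag{5.2}$$

*Step 4: The two draws are far apart.* The triples $(V_l,Y_l,V'_l)$ are i.i.d. Suppose that $|V_1|=x>0$ and $|Z_1|\le1$. Then the posterior odds of $\{|V'_1|>x/2\}$ against $\{V_1'=0\}$ are at most
$$\frac{2\varepsilon}N\sum_{i:\,\varepsilon v_i>x/2}e^{\varepsilon v_i(x+1)}\le\frac{2\varepsilon}N\sum_ie^{2\varepsilon^2\lambda_i^2+\varepsilon\lambda_i}\le\frac{2\varepsilon}N\sum_ie^{\lambda_i^2/2}\le8\varepsilon<1 .$$
Here we used $v\in\Lambda$ and (9.2). Since $\Pr(|Z_1|\le1)>2/3$, it follows that
$$\Pr\big(|V_1-V_1'|\ge\varepsilon v_i/2\big)\ge\frac{\varepsilon i}{3N}\qquad(1\le i\le N).$$

For $i\le N/m$, the number of $l$ with $|V_l-V'_l|\ge\varepsilon v_{mi}/2$ is thus binomial with mean at least $\varepsilon mi/3\ge2i$. By Chernoff's bound, it is less than $i$ with probability at most $e^{-\varepsilon mi/24}\le(\varepsilon/2)^i$. Summing over $i$, with probability at least $1-\varepsilon$ we have
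$$\tfrac\varepsilon2\,(v_m,v_{2m},\dots)\preceq V-V'.$$
Together with (5.2), this gives $\|(v_m,v_{2m},\dots)\|\le2\Delta/\varepsilon$.

*Step 5: Conclusion.* By (9.3) and (5.1),
$$\|v\|\le m\|T_mv\|\le m\big(v_1\|e_1\|+\|(v_m,v_{2m},\dots)\|\big)\le3m\Delta/\varepsilon .$$
The theorem follows with $c_\alpha=\varepsilon/(3m)$. ∎

*Proof of Corollary 3.3.* We have $R(\Theta_0)\le\omega$. Take the set $C$ of Section 4 and reject when $C\cap\Theta_0=\emptyset$. At separation $480A\omega$ this test errs only if $\theta\notin C$. Hence $\rho_\alpha\lesssim\omega$.

Conversely, take a test that works at separation $\rho$. Let $w$ be $\theta^*\wedge\lambda$ arranged in the order of $|\theta|$. For $\theta_0\in\Theta_0$ we have $w\le w\wedge|\theta_0|+|\theta-\theta_0|$ coordinatewise, and $w\wedge|\theta_0|\in\Theta_0\cap\Lambda$. So $\|w\|\le R(\Theta_0)+\rho$ whenever $\theta$ is within $\rho$ of $\Theta_0$.

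Report $\mathbb R^N$ if the test rejects, and otherwise the ball around $\hat\theta$ of radius $18A(R(\Theta_0)+\rho)$. By Proposition 1, this set satisfies (2.2) with $\Delta$ twice that radius. Hence $\omega\lesssim R(\Theta_0)+\rho$. ∎

## 6 Proof of Theorem 3.4

We show that a multiple of $v$ can be hidden by shrinking the coordinates of $u$ in two different ways. The argument uses the duality between moments and polynomials, as in Lepski, Nemirovski and Spokoiny (1999).

**Lemma 6.1.** *Let $\Theta$ be convex, and let $u\in\Theta_0\cap\Lambda$ and $v\in\Theta\cap\Lambda$ satisfy (3.2). If $L\ge1$ is an integer and $S_k(u)\le\tau_k$ for all $k>L$, then $\|v\|\le16L\omega$.*

*Proof. Step 1: Two shrinkage laws.* Let $\beta_k=S_k(v)/(S_k(u)+\tau_k)\in[0,1]$. On polynomials $P(x)=\sum_{k=1}^La_kx^{2k}$, consider the functional $P\mapsto\sum_ka_k\beta_k(2L)^{-2k}$. By (9.6), its norm with respect to $\max_{[0,1]}|P|$ is at most $\sum_{k\ge1}1/(2k)!<1$.

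By the Hahn–Banach and Riesz theorems, it is represented by a signed measure on $[0,1]$ of total variation at most $1$. Add mass at $0$ to the positive and negative parts to make them probability laws. This gives random variables $\chi_\pm\in[0,1]$ with
$$\mathbb E\chi_+^{2k}-\mathbb E\chi_-^{2k}=\beta_k(2L)^{-2k}\qquad(1\le k\le L).$$

*Step 2: Discretisation.* Let $I$ be an independent uniform index. Define
$$Q_\pm(x)=\inf\{r\ge0:N\Pr(\chi_\pm|u_I|>r)\le x\},\qquad w^\pm_i=Q_\pm(i-1)\quad(1\le i\le N).$$
Then $w^\pm\preceq u$. The function $Q_\pm$ is non-increasing and $\int_0^NQ_\pm^{2k}=S_k(u)\,\mathbb E\chi_\pm^{2k}$. Consequently
$$0\le S_k(w^\pm)-S_k(u)\,\mathbb E\chi_\pm^{2k}\le\lambda_1^{2k}\le2\tau_k .$$

Let $x=w^+$, and let $y\in\mathbb R^{2N}$ be the concatenation of $w^-$ and $v/(2L)$. Since $\beta_kS_k(u)=S_k(v)-\beta_k\tau_k$, we get $|S_k(x)-S_k(y)|\le3\tau_k$ for $k\le L$. The same holds for $k>L$, because then $S_k(x)\le\tau_k$ and $S_k(y)\le3\tau_k$.

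*Step 3: Conclusion.* We have $T_2x\preceq u$ and $(T_2y)_i\le\max(u_i^*,v_i^*)$. So $T_2y/2\preceq(u^*+v^*)/2$, which lies in $\Theta\cap\Lambda$ by convexity. Lemma 4.2 with $m=M=2$ gives $\|T_2y\|\le4\omega$. Finally, $\|v\|\le2\|T_2v\|\le4L\|T_2y\|$. ∎

By (9.2), the lemma always applies with $L=k_N\le4\log(eN)$. This proves $\bar\omega\le64\log(eN)\omega$, and $\omega\le\bar\omega$ is immediate.

For sharpness, take the $\ell_1$ norm and $\Theta=\mathbb R^N$. Let $\Theta_0$ be the $m$-sparse vectors, with $m=\lceil N^{3/4}\rceil$. The pair $u=\lambda_m\mathbf 1_m$, $v=\lambda_m\sqrt{m/N}\,\mathbf 1_N$ shows that $\bar\omega\gtrsim\sqrt{Nm\log N}$.

Now let $(u,v)$ be any admissible pair. Put $g(x)=1-\sin(x)/x\asymp\min(1,x^2)$ and $T^2=\frac14\log N$. Expanding $g$ in a power series and using $k^k/(2k)!\le1/k!$, we obtain
$$\sum_ig(Tv_i)\le\sum_ig(Tu_i)+\sqrt Ne^{T^2}\le3m .$$
Splitting the coordinates of $v$ at $1/T$ gives $\|v\|_1\lesssim\sqrt{Nm}/T+m\lambda_1$. Hence $\omega\lesssim\sqrt{Nm/\log N}$. ∎

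## 7 Proof of Theorem 3.5

At level $j$ write $N=N_j=n^\nu$ and $|v|_q=N^{-1/q}\|v\|_q$. The two classes at this level are $\{|u|_a\le\eta\}$ and $\{|v|_b\le\zeta\}$, where
$$\eta=n^{-h_s(\nu)},\qquad\zeta=n^{-h_t(\nu)}.$$
Moreover, $\omega_j=\sqrt{N/n}\,\sup|v|_p$ over admissible pairs. Put $M_k=\max(\eta^{2k\wedge a},N^{-1/2})$. In the variables $\epsilon=n^{-y}$ and $x=n^{-z}$, the constraints (3.3) read
$$\epsilon^{1/b}x\le\zeta,\qquad\epsilon x^{2k}\le M_k\quad(k\ge1),\tag{7.1}$$
and $n^{-G}=\sqrt{N/n}\,\epsilon^{1/p}x$.

Let $t'=t-(1/b-1/p)_+>0$. Feasible points satisfy $G\ge\nu t'$, so the minimum $\gamma$ is attained. The origin is feasible, so $\gamma\le1/2$.

*Step 1: Upper bound.* Let $(u,v)$ be admissible, and let $L=\log(eN)$. All coordinates of $u$ and $v$ are at most $\sqrt L$ in absolute value, so $|u|_{2k}^{2k}\le L^k\eta^{2k\wedge a}$. For $k\le L$, (3.1) now gives $|v|_{2k}^{2k}\le(2L)^kM_k$. For $k>L$ the same bound holds, because $|v|_{2k}^{2k}\le L^k$ and $2^k\ge\sqrt N$.

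Thus $(\epsilon,x)=(i/N,\,v_i^*/\sqrt{2L})$ satisfies (7.1) for each $i$. It follows that
$$\sqrt{N/n}\,(i/N)^{1/p}v_i^*\le\sqrt{2L}\,n^{-\gamma},$$
and therefore $\omega_j\le\sqrt2L^{3/2}n^{-\gamma}$. Also $\omega_j\le N^{-t'}$, since $|v|_b\le\zeta$.

Use the first bound when $N\le n^{1/t'}$ and the second otherwise. Proposition 2 with $\alpha_j=\alpha/(2(j+1)^2)$ gives the upper bound. These weights involve none of the parameters.

*Step 2: Lower bound.* Let $(\nu_\circ,y,z)$ be a minimiser, and take a level with $n^{\nu_\circ}\le N\lesssim n^{\nu_\circ}$. Rounding to this level changes $\eta$, $\zeta$ and $N$ by bounded factors. So (7.1) holds with $\epsilon=n^{-y}\ge1/N$ and $x=cn^{-z}$, for a constant $0<c\le1$.

Let $\bar\eta=\eta\wedge1$ and
$$v=\tfrac x2\mathbf 1_{\lfloor\epsilon N\rfloor},\qquad u=\tfrac12\big(\bar\eta\mathbf 1_N+\mathbf 1_{\lfloor N\bar\eta^a\rfloor}\big),$$
with the last term omitted if $a=\infty$. Both vectors lie in $\Lambda$ and in their respective classes. Furthermore,
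$$S_k(2v)\le\max(N\bar\eta^{2k\wedge a},\sqrt N)\le S_k(2u)+\sqrt N ,$$
so (3.2) holds. Theorem 3.4 gives $\omega_j\gtrsim n^{-\gamma}/\log n$, and Proposition 2 applies.

*Step 3: The case $s\ge1$.* Points that are feasible for $\gamma_{\rm est}$ or for $\gamma_{\rm det}$ satisfy (3.3). Hence $\gamma\le\min(\gamma_{\rm est},\gamma_{\rm det})$. Suppose that $(\nu,y,z)$ satisfies (3.3) and has value $G<\min(\gamma_{\rm est},\gamma_{\rm det})$. Write $h=h_s(\nu)$.

The point $(1/(2s+1),0,0)$ shows that $\gamma_{\rm est}\le s/(2s+1)$. Since $G-s/(2s+1)=z+y/p-h/(2s+1)$, we get $h>0$ and
$$z+y/p<h/3.\tag{7.2}$$

Since $G<\gamma_{\rm det}$, we have $y+2z<\nu/2$. With $\nu'=\nu/(1+2z)$, the point $(\nu',\nu'/2,0)$ is then feasible for $\gamma_{\rm det}$. Its value is $(G+(\nu/2-y)/p)/(1+2z)$. This must exceed $G$, so
$$(\nu/2-y)/p>2zG.\tag{7.3}$$
Inequality (7.3) excludes $p=\infty$. If $p\le2$, then (3.3) gives $z+y/p\ge(y+2z)/2\ge h/2$, which contradicts (7.2).

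So $2<p<\infty$. Let $k\ge1$ be the largest integer with $2k\le p$ and $y+2kz<\nu/2$. By (3.3),
$$(2k\wedge a)h\le y+2kz<\nu/2.$$
If $a\le2k$, the point $(\nu,ah,0)$ is feasible for $\gamma_{\rm est}$ and has value at most $G$, which is impossible. Hence $2kh\le y+pz<ph/3$, so $p>6k$. Maximality of $k$ now forces $y+2(k+1)z\ge\nu/2$. By (7.3), $G<(k+1)/p$.

On the other hand, $2kh<\nu/2$ and $s\ge1$ give $\nu<2k/(6k-1)$. Since $y+pz\ge\nu/2$,
$$G\ge\frac12-\frac k{6k-1}\Big(1-\frac1p\Big)\ge\frac{k+1}p .$$
The last inequality is affine in $1/p$ and holds at $1/p=0$ and at $1/p=1/(6k)$. This contradiction concludes the proof. ∎

## 8 Proof of Theorem 3.6

We keep the notation of Section 7 and write $\tilde\gamma$ for the right side of (3.4). Let
$$\nu_-=\frac1{2s+1},\qquad\nu_+=\frac1{2t+1},\qquad\nu_k=\frac{k+1}{k(2s+1)+2t+1/2}.$$
These solve $h_s=0$, $h_t=0$ and $2kh_s+2h_t=\nu/2$ respectively. Since $4K(s-t)<1$, we have $\nu_-<\nu_+<\nu_K<\dots<\nu_0$.

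*Step 1: Lower bound.* For each of these values $\nu_\circ$, take a level with $n^{\nu_\circ}\le N\lesssim n^{\nu_\circ}$. The following pairs are admissible.

- At $\nu_-$, the pair $u=v=\eta\mathbf 1_N$ gives $\omega_j\gtrsim n^{-s/(2s+1)}$.
- At $\nu_+$, the pair $u=0$, $v=\zeta\mathbf 1_{\lfloor\sqrt N\rfloor}$ gives $\omega_j\gtrsim n^{-\gamma_*}$.
- At $\nu_0$, the pair $u=0$, $v=\zeta\mathbf 1_N$ gives $\omega_j\gtrsim n^{-\gamma_0}$.

At $\nu_k$ with $1\le k\le K$, we have $\eta\le\zeta\le1$ and $\eta^{2k}\zeta^2\le N^{-1/2}$. Also $N(\eta/\zeta)^{2k}=N^{1-2k(s-t)}\ge1$. Take
$$u=\eta\mathbf 1_N,\qquad v=\zeta\mathbf 1_{\lfloor N(\eta/\zeta)^{2k}\rfloor}.$$
Then $S_i(v)\le S_i(u)$ for $i\le k$, and both sums are at most $\sqrt N$ for $i>k$. Lemma 6.1 with $L=k$ yields $\omega_j\gtrsim N^{-t-2k(s-t)/p}\asymp n^{-\gamma_k}$. By Proposition 2, $D_\alpha\gtrsim n^{-\tilde\gamma}$.

*Step 2: Bounds at one level.* Let $\mu_k=\min(2kh_s,\nu/2)$. For fixed $k\ge1$, an admissible $v$ satisfies $|v|_{2k}^{2k}\lesssim n^{-\mu_k}$. It also satisfies $|v|_\infty\le\zeta$ and $|v|_p\le|\lambda|_p\lesssim1$.

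Write $p=2m+2\kappa$, with $m$ an integer and $0<\kappa\le1$, so that $K\le m$. By Hölder's inequality, $\omega_j\lesssim n^{-E}$ whenever $E$ is one of
$$\frac{1-\nu}2,\qquad E_k=\frac{1-\nu}2+\frac{\mu_k+(p-2k)h_t}p\quad(0\le k\le m),\qquad E_*=\frac{1-\nu}2+\frac{(1-\kappa)\mu_m+\kappa\mu_{m+1}}p .$$
Each of these is concave and piecewise affine in $\nu$. Choose $E(\nu)$ as follows.

| Range of $\nu$ | $E$ | Values at the two ends |
|---|---|---|
| $[0,\nu_-]$ | $(1-\nu)/2$ | $1/2,\ s/(2s+1)$ |
| $[\nu_-,\nu_K]$, if $K=m$ | $E_*$ | $s/(2s+1),\ \gamma_K$ |
| $[\nu_-,\nu_+]$, if $K<m$ | $E_*$ | $s/(2s+1),\ \gamma_*$ |
| $[\nu_+,\nu_K]$, if $K<m$ | $E_{K+1}$ | $\gamma_*,\ \gamma_K$ |
| $[\nu_k,\nu_{k-1}]$, $1\le k\le K$ | $E_k$ | $\gamma_k,\ \gamma_{k-1}$ |
| $[\nu_0,\infty)$ | $E_0=\nu t$ | $\gamma_0,\ \infty$ |

The end values follow from two observations. At $\nu_k$ with $k\le K$, we have $0<h_t<h_s$, so $\mu_k=2kh_s$ and $\mu_{k+1}=2kh_s+2h_t$. At $\nu_+$, when $K<m$, we have $h_t=0$ and $\mu_k=\nu/2$ for all $k>K$.

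By concavity, $E\ge\tilde\gamma$ everywhere. Summing over levels as in Section 7 shows that $D_\alpha$ is $n^{-\tilde\gamma}$ up to logarithms. Hence $\gamma=\tilde\gamma$.

*Step 3: Removal of the logarithms.* In rows two, three and five, $E$ has an interior kink, where $\mu_{m+1}$ or $\mu_k$ changes branch. In row four, $E$ is affine with slope $(2t(p-2K-2)-2K-1)/(2p)$, which is non-zero by assumption. So $E$ is constant on none of the ranges, and by concavity it can equal $\gamma$ only at their ends.

It follows that $E(\nu)-\gamma$ is at least a positive multiple of the distance from $\nu$ to this finite set of ends. As $N_j\asymp2^j$, the numbers
$$b_j=n^{\gamma-E(\log N_j/\log n)}\le1$$
satisfy $\sum_j\sqrt{b_j}\le B$, with $B\ge1$ independent of $n$. Proposition 2 with $\alpha_j=\alpha b_j/B$ gives
$$D_\alpha\lesssim n^{-\gamma}\sum_jb_j\sqrt{\log(e/\alpha_j)}\lesssim n^{-\gamma}.\qquad∎$$

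# Supplementary material

## 9 Technical preliminary results

### 9.1 Rearrangements

For all vectors $x,y$ and all $a,b>0$,
$$(x+y)^*_{i+j-1}\le x_i^*+y_j^*,\qquad\lambda_{\lceil i/2\rceil}\le2\lambda_i,\qquad a\Lambda+b\Lambda\subset2(a+b)\Lambda.\tag{9.1}$$
The first inequality holds because at most $i+j-2$ coordinates have $|x_l|>x_i^*$ or $|y_l|>y_j^*$. The second is immediate, and the inclusion follows from the two.

Next, $e^{\lambda_i^2/2}=\sqrt{eN/i}$, and $x^k\le(2k/e)^ke^{x/2}$ for $x\ge0$. Also $\lambda_1^2\le k/e$ when $k\ge k_N$. With $0^0=1$, these facts give
$$\sum_ie^{\lambda_i^2/2}\le4N,\qquad S_k(\lambda)\le4Nk^k,\qquad\lambda_1^{2k}\le2\tau_k,\qquad S_k(\lambda)\le\tau_k\ \text{ if }k\ge k_N.\tag{9.2}$$

Finally, split $x^*$ into $m$ subsequences according to the index modulo $m$. In the order $\preceq$, each lies below $T_mx$ and above $T_mx$ with its first entry deleted. Hence
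$$\|x\|\le m\|T_mx\|\quad(x\in\mathbb R^N),\qquad0\le S_k(T_mx)-S_k(x)/m\le(x_1^*)^{2k}\quad(k\ge1).\tag{9.3}$$

### 9.2 Polynomials

The Hermite polynomials are defined by $e^{xz-x^2/2}=\sum_lx^lH_l(z)/l!$. They are orthogonal under $\mathcal N(0,1)$, with squared norms $l!$, and
$$H_m(x+z)=\sum_{l=0}^m\binom mlx^{m-l}H_l(z).\tag{9.4}$$
For bounded $U_1,V_1$, and in the notation of Section 5, Parseval's identity gives
$$\int\frac{(g_V-g_U)^2}\varphi=\sum_{l\ge1}\frac{(\mathbb EV_1^l-\mathbb EU_1^l)^2}{l!}.\tag{9.5}$$

*Hypercontractivity* (Janson, 1997, Chapter 5). If $P$ is a polynomial of degree at most $l$ in independent standard Gaussian variables and $q\ge2$, then $(\mathbb E|P|^q)^{1/q}\le(q-1)^{l/2}(\mathbb EP^2)^{1/2}$.

*V. Markov's coefficient bound* (Timan, 1963). If $P(x)=\sum_{l\le D}c_lx^l$, then
$$|c_l|\le\frac{D^l}{l!}\max_{[-1,1]}|P|.\tag{9.6}$$
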